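\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\del}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}

\title{Ordering circuits of non-binary matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matroid is orderable if its circuits can be arranged cyclically so that, as in a graph, the adjacency of two elements does not depend on the circuit in which they are viewed. Crenshaw and Oxley proved that the connected non-binary orderable matroids are those built from a line with at least four points by balanced series extensions and parallel-path additions. We give a short proof of this theorem. It counts neighbors in restrictions of corank at most four and, beyond elementary matroid theory, uses only the fact that a non-binary matroid has a $U_{2,4}$-minor.
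\end{abstract}

\section{Introduction}
\label{introduction}

Two edges of a cycle in a graph are consecutive precisely when they share a vertex, so all cycles through the two edges agree on whether they are consecutive. Crenshaw and Oxley~\cite{co} asked which matroids behave in this way, and they answered the question for non-binary matroids. The purpose of this paper is to give a simpler proof of their answer.

An \emph{ordering} of a matroid $M$ places the elements of each circuit around a circle, with rotations and reflections of an arrangement regarded as the same. The ordering is \emph{consistent} if two elements that are consecutive in one circuit are consecutive in all circuits containing both. When such an ordering exists, $M$ is \emph{orderable}. Evidently, restrictions of orderable matroids are orderable.

We use the terminology of~\cite{oxley}, except that a series or parallel extension may add any number of elements, including none. The characterization involves two operations. A \emph{balanced series extension} of a matroid without coloops replaces every element by $k$ elements in series, using the same integer $k\geq 2$ throughout. For the other operation, take a nonempty subset $A$ of a series class of $M$ and a set $P$ of $|A|$ new elements. Contract all but one element of $A$, and rename the survivor $t$. Then form the $2$-sum, with basepoint $t$, of this matroid and the cycle matroid of a graph made of three internally disjoint paths that have the same ends and have edge sets $\{t\}$, $A$, and $P$. This is a \emph{parallel-path addition}. The circuits of the resulting matroid are the circuits of $M$, the set $A\cup P$, and the sets $(C-A)\cup P$ where $C$ is a circuit of $M$ containing $A$. When $|A|=1$, the operation just adds a parallel element. The following is~\cite[Theorem~2]{co}.

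\begin{theorem}
\label{main}
The following are equivalent for a connected non-binary matroid $M$:
\begin{enumerate}
\item[(i)] $M$ is orderable; and
\item[(ii)] for some $n\geq 4$, a sequence of balanced series extensions and parallel-path additions transforms $U_{2,n}$ into $M$.
\end{enumerate}
\end{theorem}

Orderability has since been adapted to oriented matroids by Chang and Ruffoni~\cite{cr}, but the only proof of Theorem~\ref{main} of which we are aware is the original one. That proof first settles the $3$-connected case. To do so, it excludes $U_{3,5}$ and the whirl $\mathcal{W}^3$ as minors and applies a theorem of Oxley on $3$-connected non-binary matroids. The exclusion of $\mathcal{W}^3$ uses the excluded minors for ternary matroids and an examination of fifteen restrictions of $PG(2,3)$. The general case is then derived from the Cunningham--Edmonds tree decomposition and a theorem of Seymour on $M(K_4)$-minors.

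The proof here needs none of these steps. A degree count determines the adjacencies in a restriction that is a series extension of $U_{2,4}$. A second count controls how such a restriction can be enlarged. We then choose a shortest path that runs parallel to part of such a restriction, and show that deleting it undoes a parallel-path addition in the whole matroid. If there is no such path, then $M$ is a series extension of a rank-two matroid, with all series classes of equal size. The one theorem we quote is due to Tutte~\cite{tutte} (see also~\cite[Theorem~6.5.4]{oxley}).

\begin{theorem}
\label{tutte}
A matroid is non-binary if and only if it has a $U_{2,4}$-minor.
\end{theorem}

Section~\ref{prelims} records some elementary facts about circuits, and Section~\ref{nonbinary} contains the proof of Theorem~\ref{main}. The new part is the proof that (i) implies (ii). For the easy converse, we give a compact form of the construction in~\cite{co}.

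\section{Preliminaries}
\label{prelims}

We begin by encoding a consistent ordering as a graph. An \emph{adjacency graph} for a loopless matroid $M$ is a graph with vertex set $E(M)$ in which every circuit of $M$ induces a cycle. Here two vertices joined by two edges count as a cycle. The cycles so induced form a consistent ordering of $M$. Conversely, given a consistent ordering, join two elements by one edge if they are consecutive in a circuit of size at least three, and by two edges if they form a circuit. This gives an adjacency graph. Thus \emph{a loopless matroid is orderable if and only if it has an adjacency graph.}

A circuit \emph{separates} two elements if it contains exactly one of them. Let $D$ be a union of circuits of $M$. Two elements of $D$ are \emph{in series in $D$} if no circuit contained in $D$ separates them. The equivalence classes of this relation are the series classes of $M|D$; we call them the \emph{classes} of $D$. If two elements lie in different classes, then each belongs to a circuit of $M|D$ that avoids the other. Recall also that, if $A$ lies in a series class of $M$ and $a\in A$, then the circuits of $M$ are recovered from those of $M/(A-a)$ by substituting $A$ for $a$.

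The \emph{nullity} of a set $X$ is $|X|-r(X)$. Following Lov\'asz~\cite{lovasz}, we call a union of circuits a \emph{double circuit} if it has nullity two. In any set of nullity two, the union of all the circuits is a double circuit. The next well-known fact will often be used without mention.

\begin{lemma}
\label{double}
The circuits contained in a double circuit $D$ are the sets $D-S$ where $S$ is a class of $D$.
\end{lemma}

\begin{proof}
The dual of $M|D$ is loopless and has rank two, so its hyperplanes are its parallel classes.
\end{proof}

Disjoint nonempty sets $A$ and $P$ are \emph{parallel paths} of $M$ if each lies in a series class of $M$ and $A\cup P$ is a circuit. In contrast to~\cite{co}, we do not make $|A|=|P|$ part of this definition.

\begin{lemma}
\label{paths}
Let $A$ and $P$ be parallel paths of a matroid $M$.
\begin{enumerate}
\item[(i)] The circuits of $M$ that meet $P$ are $A\cup P$ and the sets $(C-A)\cup P$ where $C$ is a circuit of $M\del P$ containing $A$.
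\item[(ii)] If $M$ is connected, $E(M)\neq A\cup P$, and $|A|=|P|$, then $M\del P$ is connected, and $M$ is obtained from it by a parallel-path addition.
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting all but one element from each of $A$ and $P$ reduces (i) to the case of two parallel elements, where it is clear. For (ii), let $e$ and $f$ be elements of $M\del P$ with $e\notin A$. Some circuit of $M$ contains both and, by (i), so does some circuit of $M\del P$. Hence $M\del P$ is connected, and $A$ lies in one of its series classes. By (i), adding $P$ in parallel to $A$ produces exactly the circuits of $M$.
\end{proof}

Again let $D$ be a union of circuits of $M$. An \emph{ear} of $D$ is a circuit $P$ of $M/D$ that is independent in $M$. Such sets are familiar from ear decompositions of matroids (see, for example,~\cite{ch}). The nullity of $D\cup P$ exceeds that of $D$ by one, and every circuit in $D\cup P$ either lies in $D$ or contains $P$. In particular, $D\cup P$ is a union of circuits, and $P$ lies in one of its classes. The last lemma of this section supplies the ears we shall need.

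\begin{lemma}
\label{ears}
Let $D$ be a nonempty union of circuits of a connected matroid $M$.
\begin{enumerate}
\item[(i)] Every element of $E(M)-D$ is in an ear of $D$.
\item[(ii)] Let $B$ be a basis of $M/D$. If $a$ and $a'$ are in series in $D$ but not in $M$, then $D$ has an ear $Q$ such that $|Q-B|=1$ and the elements $a$ and $a'$ are not in series in $D\cup Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $Z$ be a circuit that contains the given element $e$ and meets $D$. In $M/D$, the set $(Z-D)-e$ spans $e$, so $Z-D$ contains a circuit of $M/D$ through $e$. Being a proper subset of $Z$, this circuit is an ear.

For (ii), take a basis $B_0$ of $M|D$ avoiding $a$. As $\{a,a'\}$ is a cocircuit of $M|D$, we have $a'\in B_0$. Now $B_0\cup B$ is a basis of $M$, and the complement of $\cl((B_0\cup B)-a')$ is a cocircuit of $M$ that meets $D$ in $\{a,a'\}$. Since $a$ and $a'$ are not in series in $M$, this cocircuit has an element $e$ outside $D$. The fundamental circuit $Z$ of $e$ with respect to $B_0\cup B$ contains $a'$ but not $a$. Its proper subset $Q=Z-B_0$ is the fundamental circuit of $e$ with respect to $B$ in $M/D$, and so is the required ear.
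\end{proof}

\section{The Structure of Non-Binary Orderable Matroids}
\label{nonbinary}

This section proves Theorem~\ref{main}. In Lemmas~\ref{quartet}--\ref{nobypass}, $M$ denotes a connected non-binary orderable matroid, and edges and neighbors refer to a fixed adjacency graph $G$ for $M$.

A \emph{quartet} is a double circuit with exactly four classes or, equivalently, a set $D$ for which $M|D$ is a series extension of $U_{2,4}$. Our first lemma describes the edges within a quartet. The description can also be read from~\cite[Lemma~18 and Proposition~22]{co}; here it comes from a degree count.

\begin{lemma}
\label{quartet}
The matroid $M$ has a quartet. Moreover,
\begin{enumerate}
\item[(i)] each element of a quartet has no neighbor in its own class and is joined by exactly one edge to each of the other three classes;
\item[(ii)] the four classes of a quartet have equal size; and
\item[(iii)] two quartets that contain a common circuit $C$ divide $C$ into the same three classes.
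\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{tutte}, $M/I\del J\cong U_{2,4}$ for some sets $I$ and $J$, where we may take $I$ to be independent. Then $E(M)-J$ has nullity two and contains at least four circuits. Thus $M$ has a double circuit with at least four classes. Let $D$ be any such double circuit, and let $S_1,S_2,\dots,S_m$ be its classes.

Take $x$ in $S_i$, and let $d_j$ be the number of edges from $x$ to $S_j$. For each $j\neq i$, the circuit $D-S_j$ contains $x$, so $(d_1+d_2+\dots+d_m)-d_j=2$. Hence the numbers $d_j$ with $j\neq i$ have a common value $d$, and
\[
d_i+(m-2)d=2.
\]
As $m\geq 4$, if $d_i>0$, then $d=0$. In other words, an element with a neighbor in its own class has all of its neighbors in $D$ in that class. The same then applies to each of those neighbors, so the component of $G[D]$ containing the element lies within one class. This is impossible, since the element is on a cycle of $G[D]$ that meets $m-1$ classes. Therefore $d_i=0$, so $m=4$ and $d=1$. Thus $D$ is a quartet and (i) holds.

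By (i), every two classes are joined by a perfect matching, which gives (ii). Also by (i), if $C$ is a circuit in $D$, then any three consecutive vertices of the cycle $G[C]$ lie in different classes. Hence two elements of $C$ share a class exactly when their distance along this cycle is a multiple of three. This proves (iii).
\end{proof}

The next lemma limits the ways in which an ear can break up a class of a quartet.

\begin{lemma}
\label{split}
Let $S$ be a class of a quartet $D$, and let $P$ be an ear of $D$. If elements $x$ and $v$ of $S$ are not in series in $D\cup P$, then some circuit contained in $S\cup P$ separates them.
\end{lemma}

\begin{proof}
Assume that no circuit in $S\cup P$ separates $x$ and $v$. Let $C$ be the circuit $D-S$. By Lemma~\ref{quartet}(i), $x$ has exactly three neighbors $y_1$, $y_2$, and $y_3$ in $D$, one in each of the classes that make up $C$.

As $D\cup P$ is a union of circuits and has nullity three, the union $D_v$ of the circuits in $(D\cup P)-v$ is a double circuit. One of these circuits is $C$. Another contains $x$; since it separates $x$ and $v$, it does not lie in $D$, so it contains $P$. Thus $K=D_v-C$ is a class of $D_v$ with
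\[
P\cup x\subseteq K\subseteq (S\cup P)-v.
\]
The remaining classes $T_1,T_2,\dots,T_m$ of $D_v$ partition $C$. If $m=1$, then $K$ is a circuit, contrary to our assumption. Hence $m\geq 2$.

Let $h$ be the number of edges from $x$ to $P$. Each circuit $D_v-T_j$ contains $P\cup x$, so it contains exactly $2-h$ of $y_1$, $y_2$, and $y_3$. Thus each $T_j$ contains exactly $1+h$ of these elements, and
\[
m(1+h)=3.
\]
It follows that $m=3$ and $h=0$. Hence $D_v$ is a quartet, and $x$ has no neighbor in $P$.

Interchanging $x$ and $v$, we see that the union $D_x$ of the circuits in $(D\cup P)-x$ is also a quartet containing $C$. By Lemma~\ref{quartet}(iii), $y_1$ and $y_2$ lie in different classes of $D_x$, so every circuit in $D_x$ contains at least one of them. Now $(D\cup P)-\{y_1,y_2\}$ has positive nullity, so it contains a circuit $Z$. As $Z\not\subseteq D_x$, we have $x\in Z$. But the only edge that can join $x$ to $Z$ is $xy_3$, a contradiction.
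\end{proof}

An ear $P$ of a quartet $D$ is a \emph{bypass} of $D$ if $A\cup P$ is a circuit for some subset $A$ of a class $S$ of $D$. We then say that $P$ \emph{bypasses} $A$. Since ears are independent, $A$ is nonempty. Since classes of $D$ are independent, every circuit in $S\cup P$ contains $P$. Thus an ear $P$ is a bypass whenever $S\cup P$ contains a circuit. We show next that $P$ and $A$ play symmetric roles.

\begin{lemma}
\label{swap}
Let $S$ be a class of a quartet $D$, and let $P$ be an ear of $D$ that bypasses a subset $A$ of $S$. Then
\begin{enumerate}
\item[(i)] $A$ and $P$ are parallel paths of $M|(D\cup P)$;
\item[(ii)] $D'=(D-A)\cup P$ is a quartet whose classes are $(S-A)\cup P$ and the three classes of $D$ other than $S$; and
\item[(iii)] $|A|=|P|$, and $A$ is an ear of $D'$ that bypasses $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every circuit in $S\cup P$ contains $P$, so, by circuit elimination, $A\cup P$ is the only such circuit. It separates no two elements of $A$. By Lemma~\ref{split}, $A$ lies in a class of $D\cup P$, and (i) follows.

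By Lemma~\ref{paths}(i), the circuits in $D'$ are obtained from the four circuits in $D$ by substituting $P$ for $A$. This gives (ii). Applying Lemma~\ref{quartet}(ii) to $D$ and $D'$, we get $|S|=|(S-A)\cup P|$, so $|A|=|P|$. Finally, the circuit $A\cup P$ lies in $D'\cup A$, and every circuit in $D'\cup A$ that meets $A$ contains $A$. Thus the independent set $A$ is a circuit of $M/D'$, and (iii) holds.
\end{proof}

For a smallest bypass, part (i) of the last lemma extends to the whole of $M$.

\begin{lemma}
\label{smallest}
Among all bypasses of all quartets of $M$, let $P$ be one of minimum size, and suppose that $P$ bypasses $A$. Then $A$ and $P$ are parallel paths of $M$.
\end{lemma}

\begin{proof}
Let $D$ be the quartet in question, with classes $S_1$, $S_2$, $S_3$, and $S_4$, where $A\subseteq S_1$. By the symmetry in Lemma~\ref{swap}(iii), it is enough to show that $A$ lies in a series class of $M$. Assume it does not. Each of $A$ and $P$ lies in a class of a quartet, so, by Lemma~\ref{quartet}(i), the cycle $G[A\cup P]$ alternates between $A$ and $P$. Hence some element $u$ of $P$ has neighbors $a$ and $a'$ in $A$ that are not in series in $M$.

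Extend $P-u$ to a basis $B$ of $M/D$. By Lemma~\ref{ears}(ii), $D$ has an ear $Q$ with $|Q-B|=1$ such that $a$ and $a'$ are not in series in $D\cup Q$. Lemma~\ref{swap}(i) shows that $Q\neq P$. Since $P$ is the only circuit of $M/D$ in $B\cup u$, it follows that $u\notin Q$. By Lemma~\ref{split}, $Q$ bypasses a subset $A'$ of $S_1$ that contains exactly one of $a$ and $a'$, say $a$. Now $|A'|=|Q|\geq|P|=|A|$ and $a'\in A-A'$, so there is an element $b$ in $A'-A$.

Consider the distinct circuits
\[
Z_1=A\cup P\qquad\text{and}\qquad Z_2=(S_1-A')\cup Q\cup S_2\cup S_3,
\]
the second of which is given by Lemma~\ref{swap}(ii). Only two elements of $Z_1\cup Z_2$, namely $u$ and the element of $Q-B$, lie outside the independent set $(S_1-b)\cup S_2\cup S_3\cup B$. Thus $Z_1\cup Z_2$ is a double circuit. Two of its classes are $Z_1-Z_2$ and $Z_2-Z_1$, and $a'$ lies in a third. The complement of this third class is a circuit $Z$ with
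\[
Z\supseteq (Z_1-Z_2)\cup(Z_2-Z_1)\supseteq\{a,u\}\cup S_2\cup S_3.
\]
In $Z$, the element $a$ is adjacent to $u$, to an element of $S_2$, and to an element of $S_3$. This contradicts the fact that $G[Z]$ is a cycle.
\end{proof}

It remains to treat the case in which there are no bypasses.

\begin{lemma}
\label{nobypass}
If no quartet of $M$ has a bypass, then all series classes of $M$ have the same size, and $\co(M)$ is a parallel extension of $U_{2,n}$ for some $n\geq 4$.
\end{lemma}

\begin{proof}
We first note that every class $S$ of every quartet is a series class of $M$. Indeed, if two elements of $S$ were not in series in $M$, then Lemmas~\ref{ears}(ii) and~\ref{split} would produce a bypass. Moreover, $S$ is an intersection of circuits, so no larger set lies in a series class.

Fix a quartet $D$ with classes $S_1$, $S_2$, $S_3$, and $S_4$, each of size $k$, and let $P$ be an ear of $D$. In $M|(D\cup P)$, each of the sets $S_1$, $S_2$, $S_3$, $S_4$, and $P$ lies in a series class. Contracting all but one element from each leaves a five-element matroid of corank three, and hence of rank two. This matroid is simple, because $D$ is a quartet and $P$ is neither dependent nor a bypass. It is therefore $U_{2,5}$. Thus $S_1$, $S_2$, $S_3$, and $P$ are the classes of a quartet. Consequently, $P$ is a series class of $M$ of size $k$, and $S_1\cup S_2\cup P$ is a circuit.

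By Lemma~\ref{ears}(i), every series class of $M$ is now a class of $D$ or an ear of $D$. Hence all have size $k$, and $\co(M)$ is spanned by the two elements that represent $S_1$ and $S_2$. As $\co(M)$ is connected and has a $U_{2,4}$-restriction, the lemma follows.
\end{proof}

The next result is the easy half of Theorem~\ref{main}. Its proof follows~\cite[Lemma~21, Proposition~35, and Lemma~36]{co}, with the orderings expressed through adjacency graphs.

\begin{proposition}
\label{construction}
For $n\geq 4$, every matroid obtained from $U_{2,n}$ by balanced series extensions and parallel-path additions is orderable.
\end{proposition}

\begin{proof}
Suppose we add a path in parallel to $A$ and then replace every element by $k$ elements in series. Comparing circuits, we see that the same matroid results from making the replacement first and then adding a path in parallel to the $k|A|$ elements that replace $A$. Also, two successive balanced series extensions amount to a single one. Thus we need only consider matroids obtained by parallel-path additions from the matroid on $\{1,2,\dots,n\}\times\mathbb{Z}_k$, for some $k\geq 1$, whose circuits are the sets $\{i,j,\ell\}\times\mathbb{Z}_k$ with $i<j<\ell$.

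For this initial matroid, join $(i,s)$ to $(j,s+1)$ whenever $i<j$ and $s\in\mathbb{Z}_k$. The circuit $\{i,j,\ell\}\times\mathbb{Z}_k$ induces the union, over all $s$, of the walks
\[
(i,s),\ (j,s+1),\ (\ell,s+2),\ (i,s+1).
\]
These form a single cycle, so we have an adjacency graph.

Now let $N$ be a matroid in the sequence, let $H$ be an adjacency graph for $N$, and add $P$ in parallel to $A$. Since $N$ is connected and is not a circuit, $A$ is a proper subset of a circuit. Hence $H[A]$ is a disjoint union of paths. Regard $P$ as a copy of $A$, and join its elements to one another and to $E(N)-A$ exactly as the corresponding elements of $A$ are joined. Then every circuit other than $A\cup P$ induces a cycle. The sets $A$ and $P$ induce equally many paths, so we can link these paths end to end into one cycle, taking them alternately from $A$ and from $P$. The linking edges all run between $A$ and $P$, and no circuit other than $A\cup P$ meets both sets. Thus the new matroid has an adjacency graph, and the proposition follows by induction.
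\end{proof}

We can now assemble the proof of the characterization.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{construction}, (ii) implies (i). For the converse, let $M$ be connected, non-binary, and orderable. We argue by induction on $|E(M)|$.

Suppose that no quartet of $M$ has a bypass. By Lemma~\ref{nobypass}, for some $n\geq 4$, we can obtain $M$ from $U_{2,n}$ by adding parallel elements and then performing at most one balanced series extension. As adding a parallel element is a parallel-path addition, (ii) holds.

Otherwise, choose a quartet $D$ and a bypass $P$ of $D$ with $|P|$ as small as possible, and let $P$ bypass $A$. By Lemmas~\ref{swap}(iii) and~\ref{smallest}, $A$ and $P$ are parallel paths of $M$ of equal size. Lemma~\ref{paths}(ii) shows that $M\del P$ is connected and that $M$ is obtained from it by a parallel-path addition. The matroid $M\del P$ is orderable, and it is non-binary because it contains the quartet $D$. By induction, $M\del P$ satisfies (ii), and therefore so does $M$.
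\end{proof}

\end{document}
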